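\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ja}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Gaussian symmetrization with sharp remainders]{Isoperimetry and
symmetrization in Gauss space with sharp remainder terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add remainder terms to the four equivalent forms of the Gaussian
isoperimetric inequality studied by Mart\'{\i}n and Milman. The remainders
are dimension free, and their order is optimal both in the asymmetry and in
the mass. This removes a logarithmic loss from the Barchiesi--Brancolini--Julin
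bound for the Fraenkel asymmetry, and it contains the stability of Gross'
inequality as a limiting case. We also find the optimal modulus of stability
in the inequalities of Ledoux and P\'olya--Szeg\"o, characterize the profiles
for which the latter is stable with a square root, and prove the conjectured
quadratic stability of the Gaussian Faber--Krahn inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\gamma=\gamma_n$ be the standard Gaussian measure on $\R^n$, and let
$\phi$ and $\Phi$ be the density and the distribution function of $\gamma_1$.
The isoperimetric inequality of Borell \cite{Bo} and Sudakov--Tsirelson
\cite{ST} says that
\[
D(A):=Per(A)-I(\gamma(A))\ge0,\qquad I=\phi\circ\Phi^{-1},
\]
where $Per$ is the Gaussian perimeter. Equality holds only for the half
spaces $H_{\omega,a}=\{x\cdot\omega<a\}$, $|\omega|=1$ (cf. \cite{CK}).
Mart\'{\i}n and Milman \cite[Theorem 1]{MM} proved that this inequality is
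equivalent to three inequalities for functions: Ledoux's inequality, a
Gaussian form of Talenti's inequality, and an oscillation inequality. From
these they derived logarithmic Sobolev inequalities, the logarithm coming from
the behavior $I(t)\simeq t(\log\frac1t)^{1/2}$ at the origin. A quantitative
version of their theorem should therefore be accurate for sets of small
measure, as well as independent of $n$.

Throughout, $X\preceq Y$ means $X\le CY$ with a universal constant,
$X\simeq Y$ means $X\preceq Y\preceq X$, and $\ja a=1+|a|$. If
$\gamma(A)=\Phi(a)$, the Fraenkel asymmetry of $A$ is
$\alpha(A)=\min_\omega\gamma(A\triangle H_{\omega,a})$. Cianchi, Fusco, Maggi
and Pratelli \cite{CFMP} bounded $\alpha(A)^2$ by $C(n,a)D(A)$. Dimension free
estimates with weaker rates were found by Mossel--Neeman \cite{MN} and Eldan
\cite{El}. The best result known to us is due to Barchiesi, Brancolini and
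Julin \cite{BBJ}:
\begin{equation}\label{bbj}
\phi(a)-\Big|\int_Ax\,d\gamma\Big|\preceq\ja a^2D(A),\qquad\text{whence}\qquad
\alpha(A)^2\preceq\ja a^2I(\gamma(A))D(A).
\end{equation}
They showed that the factor $\ja a^2$ is needed in the first inequality. For
small sets this factor is of order $\log(1/\gamma(A))$, and because of it
\eqref{bbj} gives no information on Gross' inequality \cite{Gr} in the limit
$\gamma(A)\to0$. The stability of that inequality was proved by other means by
Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.

Our first purpose is to find a remainder without this loss. Put
\[
\cR(A)=\min_{|\omega|=1}\int_{A\triangle H_{\omega,a}}
\min\Big\{|x\cdot\omega-a|,\frac1{\ja a}\Big\}\,d\gamma(x),
\qquad\gamma(A)=\Phi(a),
\]
and $\cR(A)=0$ if $\gamma(A)\in\{0,1\}$. For a function $f$ we write
$A_s=\{|f|>s\}$ and $\lambda_f(s)=\gamma(A_s)$. We denote by $f^*$ the
decreasing rearrangement of $f$ on $(0,1)$, and
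$f^{**}(t)=\frac1t\int_0^tf^*$. The theorem of \cite{MM} is the case $c=0$ of
the following result (cf. Section \ref{sec3}).

\begin{theorem}\label{main}
There is a universal constant $c>0$ such that the following statements hold in
every dimension. For each fixed $c\geq0$ they are equivalent.

(i) Isoperimetric inequality: for every Borel set $A\subset\R^n$,
\[
Per(A)\ge I(\gamma(A))+c\,\cR(A).
\]

(ii) Ledoux's inequality: for every Lipschitz function $f$,
\[
\int_0^\infty\big(I(\lambda_f(s))+c\,\cR(A_s)\big)\,ds\le\int|\nabla f|\,d\gamma.
\]

(iii) Talenti's inequality: for every Lipschitz function $f$ and a.e.
$t\in(0,1)$,
\[
(-f^*)'(t)\big(I(t)+c\,\cR(A_{f^*(t)})\big)\le
\frac d{dt}\int_{A_{f^*(t)}}|\nabla f|\,d\gamma .
\]

(iv) Oscillation inequality: for every Lipschitz function $f$ and
$t\in(0,1)$,
\[
f^{**}(t)-f^*(t)+\frac c{I(t)}\int_{f^*(t)}^\infty\cR(A_s)\,ds
\le\frac t{I(t)}|\nabla f|^{**}(t).
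\]
In particular,
\begin{equation}\label{fr}
\alpha(A)^2\preceq I(\gamma(A))\,D(A).
\end{equation}
\end{theorem}

Inequality \eqref{fr} is sharp over the whole range: for all
$\theta,\eps\in(0,\frac12]$ there is a set in the plane with
$\gamma(A)=\theta$ and $\alpha(A)\simeq\eps\theta$ for which its two sides are
comparable. The truncation level $1/\ja a$ in $\cR$ is also of the right order
(cf. Section \ref{secopt}). Up to the values of the constants, (i) implies both
inequalities in \eqref{bbj} (Remark \ref{rembbj}) and the stability of Gross'
inequality (Section \ref{secgross}).

The plan of the proof is modeled on \cite{DEFFL}. A local estimate is obtained
by cutting a perturbation into pieces, and it is made global by a flow, an idea
which \cite{DEFFL} takes from Christ \cite{Ch}. Here the pieces are cut out by
two hyperplanes, and the flow is the Ornstein--Uhlenbeck semigroup, viewed as a
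motion of sets in one more dimension. We use neither \eqref{bbj} nor the
regularity theory of minimal surfaces.

In Theorem \ref{main} each level set is compared with a half space of its own.
It is natural to ask for one direction that serves all the levels. For the
oscillation inequality this is possible with a quadratic remainder.

\begin{corollary}\label{cosc}
Let $f$ be Lipschitz, $0<t\le\frac12$, and $h=(|f|-f^*(t))_+\neq0$. Let
$\rho=\min_H\big\|h/\|h\|_1-\chi_H/t\big\|_1$, where $H$ runs over the half
spaces of measure $t$. Then, with a universal $c>0$,
\[
\Big(1+\frac{c\rho^2}{\log(1/t)}\Big)\big(f^{**}(t)-f^*(t)\big)
\le\frac t{I(t)}|\nabla f|^{**}(t).
\]
\end{corollary}

For Ledoux's inequality the answer is different. Let $f\ge0$ be Lipschitz. We
call $U=f^*\circ\Phi$ its \emph{profile}, we write
$f^\circ_\omega(x)=U(x\cdot\omega)$, and we set
\[
\Delta(f)=\min_{|\omega|=1}\|f-f^\circ_\omega\|_1,\qquad
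\delta_p(f)=\|\nabla f\|_p^p-\|\nabla f_\omega^\circ\|_p^p .
\]
The P\'olya--Szeg\"o principle (cf. \cite{Eh}, \cite[Theorem 2]{MM}) gives
$\delta_p(f)\ge0$, and for $p=1$ this is Ledoux's inequality. No power of
$\delta_p$ controls $\Delta$ (cf. Section \ref{seclog}).

\begin{theorem}\label{tlog}
Let $\beta=\frac14$ if $p=1$, and $\beta=\frac12$ if $1<p<\infty$. For every
Lipschitz $f\ge0$ on $\R^n$ with $\|\nabla f\|_p=1$,
\[
\Delta(f)\le C_p\Big(\log\frac e{\delta_p(f)}\Big)^{-\beta},
\]
where $C_p$ depends only on $p$. For each $p$ there is a sequence of functions
on $\R^2$, with $\delta_p\to0$, along which the two sides are comparable.
\end{theorem}

In the Euclidean principle, flat parts of the profile are a known obstruction
to stability (cf. \cite{CEFT}). In Gauss space we can say exactly which
profiles give the best possible rate (cf. Section \ref{secroot}).

\begin{theorem}\label{troot}
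Let $1<p<\infty$, and let $U\ge0$ be a nonconstant, nonincreasing Lipschitz
function on $\R$. Put $g=-U'$ and
$G(a)=\min\{\int_{-\infty}^ag\phi,\int_a^\infty g\phi\}$. The following
statements are equivalent.

(i) With the convention $0/0=0$,
\[
K_p(U):=\int_\R\frac{G(a)^2}{g(a)^p\phi(a)}\,da<\infty.
\]

(ii) There is a constant $C$ such that $\Delta(f)^2\le C\delta_p(f)$ for every
$n$ and every Lipschitz $f\ge0$ on $\R^n$ with profile $U$.

(iii) The same holds for $n=2$.

\noindent There is no profile for which the exponent $2$ can be lowered.
\end{theorem}

The proof follows the asymmetry from one level set to the next. Guerra, Machado
and Ramos \cite{GMR} used this idea in a new proof of the sharp Euclidean
Faber--Krahn inequality of \cite{BDV}; see also \cite{GNR}. Their estimate of
the derivative of the asymmetry rests on the strong isoperimetric inequality of
Fusco and Julin. Ours (Lemma \ref{lrot}) needs only the isoperimetric inequality
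itself.

As an application, let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of
the Ornstein--Uhlenbeck operator. Carbotti, Cito, La Manna and Pallara
\cite{CCLP} proved the next inequality with exponent $3$, and conjectured it
with exponent $2$.

\begin{corollary}\label{cfk}
Let $\Omega\subset\R^n$ be open, with $\gamma(\Omega)=\Phi(b)\in(0,1)$. Then
\[
\lambda_1(\Omega)-\lambda_1(H_{\omega,b})\ge c(b)\,\alpha(\Omega)^2,
\]
where $c(b)>0$ depends only on $b$. The exponent $2$ is optimal.
\end{corollary}

We do not determine the best numerical constants, nor the behavior of $c(b)$ as
$|b|\to\infty$.

\section{Gaussian Rearrangements}

\subsection{Gaussian profile}
Recall that $I'(\Phi(a))=-a$ and $I''=-1/I$. Let $\theta=\Phi(a)$ and
$|u|\le\bar\theta:=\min(\theta,1-\theta)$. Concavity gives the first of the
following inequalities, and inserting it in Taylor's formula gives the second:
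\begin{equation}\label{taylor}
I(\theta+u)\ge I(\theta)\big(1-|u|/\bar\theta\big),\qquad
I(\theta+u)\ge I(\theta)-au-u^2/I(\theta).
\end{equation}

Put $\ell(t)=I(t)/t$. If $t=\Phi(h)$, then $t\ell'(t)=-(h+\ell(t))$. Moreover
$\ell(t)(h+\ell(t))$ equals one minus the variance of $\gamma_1$ conditioned on
$(-\infty,h)$. This quantity lies in $(0,1)$ and tends to $1$ as
$h\to-\infty$. Therefore
\begin{equation}\label{ell}
0\le\ell(s)^2-\ell(t)^2\le2\log(t/s),\qquad0<s\le t\le1,
\end{equation}
and $\ell(s)^2-\ell(t)^2\succeq\log(t/s)$ if $t\le\frac12$.

Now let $\theta=\Phi(a)\le\frac12$, and write
\[
L=\ell(\theta),\qquad N(t)=I(t)-Lt=t\,(\ell(t)-L).
\]
Then $L\simeq\ja a\simeq(\log\frac1\theta)^{1/2}$ and $0\le L+a\le1/L$. From
\eqref{ell} and the identity $N'(t)=(\ell(t)-L)-(h+\ell(t))$ we get
\begin{equation}\label{N1}
|N(t)|\le\frac{2t}L\Big|\log\frac t\theta\Big|\quad(0<t\le1),\qquad
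|N'(t)|\preceq\frac1L\quad\Big(\frac\theta2\le t\le\frac{3\theta}2\Big).
\end{equation}
The reverse form of \eqref{ell} shows that for each $M$ there is
$\eps(M)>0$, independent of $\theta$, such that
\begin{equation}\label{N2}
N(t)\ge\frac{Mt}L\quad(t\le\eps(M)\theta),\qquad
N(t)\succeq\frac tL\Big(1-\frac t\theta\Big)\quad(t\le\theta).
\end{equation}

Let $P_t$ be the Ornstein--Uhlenbeck semigroup. For Lipschitz
$F:\R^n\to[0,1]$ put $\mathcal B(F)=\int\sqrt{I(F)^2+|\nabla F|^2}\,d\gamma$.
We shall use the inequalities of Bobkov \cite{Bob} and Bakry--Ledoux \cite{BL}:
\begin{equation}\label{bob}
\mathcal B(F)\ge I\Big(\int F\,d\gamma\Big),\qquad
\mathcal B(P_tF)\le\mathcal B(F).
\end{equation}
For smooth $F$ with values in $(0,1)$, $\mathcal B(F)$ is the perimeter of
$\{\Phi(x_{n+1})<F(x)\}\subset\R^{n+1}$.

\subsection{Half spaces}
Let $\vartheta$ be the angle between $\omega$ and $\omega'$. Differentiating
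the bivariate normal distribution function with respect to the correlation
gives the classical formula
\begin{equation}\label{half}
\gamma(H_{\omega,a}\triangle H_{\omega',a})
=\frac1\pi\int_0^\vartheta e^{-a^2/(1+\cos u)}\,du
\simeq\phi(a)\min\Big\{\vartheta,\frac1{\ja a}\Big\}.
\end{equation}
The functional $\cR$ is continuous under convergence in measure. It satisfies
\begin{equation}\label{Ralpha}
\alpha(A)^2\preceq I(\gamma(A))\,\cR(A).
\end{equation}
Indeed, if $0<\rho\le1/\ja a$, the slab $\{|x\cdot\omega-a|<\rho\}$ has measure
$\preceq\rho\phi(a)$, so that $\alpha(A)\le C\rho\phi(a)+\cR(A)/\rho$. Since
$\alpha(A)\le2\Phi(-|a|)\preceq\phi(a)/\ja a$, we may take for $\rho$ a small
multiple of $\alpha(A)/\phi(a)$. Thus \eqref{fr} follows from
Theorem \ref{main}(i).

\subsection{Rearrangements}\label{secrea}
Let $f\ge0$ be Lipschitz. Its profile $U$ is Lipschitz (cf.
\cite[Section 3]{MM}). Put $g=-U'$, and let $\Sigma$ be the set where $U$ is
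differentiable and $g>0$. By Ryff's theorem \cite[Chapter 2, Section 7]{BS}
there is a measurable $v:\R^n\to\R$, with law $\gamma_1$, such that $f=U(v)$
a.e. Put $E_a=\{v<a\}$.

If $a\in\Sigma$, then $U$ takes the value $U(a)$ only at $a$, so
$E_a=\{f>U(a)\}$ up to a null set. The set $U(\R\setminus\Sigma)$ is null, so
$\nabla f=0$ a.e. on $\{v\notin\Sigma\}$. On $\{v\in\Sigma\}$ put
$\xi=|\nabla f|/g(v)$. The coarea formula and the substitution $t=U(a)$ give
\begin{equation}\label{coarea}
\int_{\{v\in B\}}\xi\,d\gamma=\int_BPer(E_a)\,da
\qquad\text{for Borel sets }B\subset\Sigma .
\end{equation}
For $a\in\Sigma$ define
\[
d_0(a)=D(E_a)/\phi(a),\qquad d_1(a)=\E\big(|\xi-1|\ \big|\ v=a\big).
\]
By \eqref{coarea}, $\E(\xi\mid v=a)=1+d_0(a)$ a.e. Since
$\|\nabla f^\circ_\omega\|_p^p=\int g^p\phi$, it follows that
\begin{equation}\label{def}
\delta_p(f)=\int_\Sigma g^p\phi\,
\Big[p\,d_0(a)+\E\big(\xi^p-1-p(\xi-1)\ \big|\ v=a\big)\Big]\,da .
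\end{equation}
Both terms in the bracket are nonnegative. Finally, put
$Y_\omega(a)=\gamma(H_{\omega,a}\setminus E_a)/\phi(a)$. Then
\begin{equation}\label{Y}
\|f-f^\circ_\omega\|_1=2\int_\R g\phi\,Y_\omega\,da,\qquad
Y_\omega(a)\le\frac{\Phi(-|a|)}{\phi(a)}\preceq\frac1{\ja a}.
\end{equation}
Once \eqref{fr} is proved, we shall also have
\begin{equation}\label{Ymin}
\min_\omega Y_\omega(a)\preceq\sqrt{d_0(a)},\qquad a\in\Sigma.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec3}

Passing to the complement, it is enough to prove (i) for sets of finite
perimeter with $\gamma(A)=\theta=\Phi(a)\le\frac12$. Write
$\phi_a=\phi(a)=L\theta$ and $r=\kappa/L$, where $\kappa$ is a small universal
constant. Then $\phi(s)=(1+O(\kappa))\phi_a$ for $|s-a|\le r$. Put
\[
\cR'_\omega(A)=\int_{A\triangle H_{\omega,a}}
\min\{|x\cdot\omega-a|,r\}\,d\gamma .
\]
Once $\kappa$ is fixed, $\min_\omega\cR'_\omega(A)\simeq\cR(A)$.

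\subsection{Sets close to a half space}
Write $x=(s,y)\in\R\times\R^{n-1}$ and $H_b=\{s<b\}$. In this subsection $\E$
is the Gaussian integral in $y$, and $B_y=\{s:(s,y)\in B\}$. We cut $A$ into
three pieces,
\[
A^+=A\cup H_{a+r},\qquad A^0=(A\cap H_{a+r})\cup H_{a-r},\qquad
A^-=A\cap H_{a-r},
\]
and we put $m_\pm=\gamma(A^\pm\triangle H_{a\pm r})$ and
$w(y)=\gamma_1(A^0_y)-\theta$. Note that
\begin{equation}\label{split}
\cR'_{e_1}(A)=\int_{A^0\triangle H_a}|s-a|\,d\gamma+r(m_++m_-).
\end{equation}

\begin{proposition}\label{ploc}
There are universal constants $\kappa,\eps_0>0$ with the following property. If
$\gamma(A)=\theta$, $m_++m_-\le\eps_0\theta$ and $\E(yw)=0$, then
$D(A)\succeq\cR'_{e_1}(A)$.
\end{proposition}

\begin{proof}
Let $Q(B)=Per(B)+a\gamma(B)$. We show that every set of finite perimeter with
$m_\pm<2\eps_0\theta$, whatever its measure, satisfies
\begin{equation}\label{goal}
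Q(A)-Q(H_a)\ge c\int_{A^0\triangle H_a}|s-a|\,d\gamma+\frac{m_++m_-}L
-\frac2{\phi_a}\big((\E w)^2+|\E(yw)|^2\big).
\end{equation}
This suffices. Indeed, if $\gamma(A)=\theta$, the left hand side is $D(A)$ and
$\E w=m_--m_+$. Hence $(\E w)^2/\phi_a\le\eps_0(m_++m_-)/L$, and we conclude by
\eqref{split}.

The right hand side of \eqref{goal} is continuous under convergence in measure.
So we may assume that $A$ is a bounded polyhedral set, with no face parallel to
$e_1$ and no face in the hyperplanes $\{s=a\pm r\}$. Let $B$ be one of the three
pieces. Then $F(y)=\gamma_1(B_y)$ is Lipschitz. If $s_j(y)$ are the endpoints
of $B_y$ and $q=\sum_j\phi(s_j)$, then $q\ge I(F)$, and by the triangle
inequality
\begin{equation}\label{slice}
Per(B)=\E\sum_j\phi(s_j)\sqrt{1+|\nabla s_j|^2}\ge\E\sqrt{q^2+|\nabla F|^2}.
\end{equation}
Two applications of $Per(B\cup B')+Per(B\cap B')\le Per(B)+Per(B')$ give
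\begin{equation}\label{sum}
Q(A)-Q(H_a)\ge\big[Q(A^0)-Q(H_a)\big]
+\sum_\pm\big[Q(A^\pm)-Q(H_{a\pm r})\big].
\end{equation}

\textbf{Step 1: the middle piece.} Here $F=\theta+w$ and $|w|\le2r\phi_a$.
Consider the vector field
\[
X=\frac2{\phi_a}\int_0^\infty\nabla P_tw\,dt .
\]
The standard bound $|\nabla P_tw|\le(e^{2t}-1)^{-1/2}\|w\|_\infty$ gives
$|X|\le2\pi r\preceq\kappa$. Expanding $w$ in Hermite polynomials, we find
\[
\E(X\cdot\nabla w)=\frac2{\phi_a}\operatorname{Var}w,\qquad
\frac{\phi_a}2\,\E|X|^2\le\frac1{\phi_a}
\big(\operatorname{Var}w+|\E(yw)|^2\big).
\]
Pointwise we have
\begin{align*}
\sqrt{q^2+|\nabla w|^2}&\ge q\sqrt{1-|X|^2}+X\cdot\nabla w\\
&\ge\tfrac12(q-I(F))+I(F)-(1+O(\kappa))\tfrac{\phi_a}2|X|^2+X\cdot\nabla w,
\end{align*}
and $I(F)\ge\phi_a-aw-(1+O(\kappa))w^2/(2\phi_a)$. Let $S$ be the set of those
$y$ for which $A^0_y$ is not a half line. For a.e. $y\in S$ the slice has at
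least three endpoints in $[a-r,a+r]$, so $q-I(F)\ge\phi_a$. We now fix $\kappa$
small enough. Integrating, and using \eqref{slice}, we obtain
\begin{equation}\label{mid}
Q(A^0)-Q(H_a)\ge\frac Z4-\frac2{\phi_a}\big((\E w)^2+|\E(yw)|^2\big),\qquad
Z:=\frac{\E w^2}{\phi_a}+\phi_a\gamma(S).
\end{equation}

Let $S_+=\{y:(a+r,y)\in A\}$ and $S_-=\{y:(a-r,y)\notin A\}$. For a.e.
$y\in S_\pm\setminus S$ we have $|w|\ge r\phi_a/2$. Also, a slice contributes
$\preceq w^2/\phi_a$ to the integral in \eqref{split} if $y\notin S$, and
$\preceq\phi_a$ if $y\in S$. Consequently
\begin{equation}\label{base}
\int_{A^0\triangle H_a}|s-a|\,d\gamma\preceq Z,\qquad
\frac\theta L\,\gamma(S_\pm)\preceq\frac Z{\kappa^2}.
\end{equation}

\textbf{Step 2: the outer pieces.} We claim that for each small $\tau>0$ there
is $\eps_0>0$, depending only on $\tau$, such that
\begin{equation}\label{out}
Q(A^\pm)-Q(H_{a\pm r})\ge\frac{m_\pm}L-C\tau\,\frac\theta L\,\gamma(S_\pm),
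\end{equation}
with $C$ universal. For $\tau$ small, \eqref{goal} then follows from
\eqref{sum}--\eqref{out}.

Fix a sign, and let $F$ and $q$ refer to $A^\pm$. Put
$F_0=\Phi(a\pm r)\in[\frac34\theta,\frac54\theta]$ and $z=|F-F_0|$, so that
$\E z=m_\pm$. Define
\[
\tilde F=\big(\sqrt F-\sqrt{F_0}\big)^2,\ \ \mu=\frac{\tilde F}F
\quad\text{for }A^+;\qquad
\tilde F=\frac{z^2}{4F_0},\ \ \mu=\frac{\tilde F}{F_0}\quad\text{for }A^-.
\]
In both cases
\[
0\le\mu\le1,\quad\tilde F\le\min\Big\{z,\frac{z^2}{4F_0}\Big\},\quad
|\nabla\tilde F|^2=\mu|\nabla F|^2,\quad\mu I(F)\le I(\tilde F).
\]
The last inequality follows from concavity; for $A^-$ one also uses
$F\le F_0\le\frac12$. Rationalizing both sides shows that
$\sqrt{q^2+u^2}-q\ge\sqrt{\mu^2q^2+\mu u^2}-\mu q$ for all $u$. Hence
\begin{align*}
\sqrt{q^2+|\nabla F|^2}
&\ge(1-\mu)q+\sqrt{\mu^2I(F)^2+|\nabla\tilde F|^2}\\
&\ge(1-\mu)(q-I(F))+I(F)-I(\tilde F)+\sqrt{I(\tilde F)^2+|\nabla\tilde F|^2}.
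\end{align*}
Let $M$ be a large number, to be chosen, and let $2\eps_0\le\eps(M)$. By
\eqref{bob} and \eqref{N2}, the last square root has integral at least
$(L+M/L)\E\tilde F$. Using \eqref{slice} and $0\le L+a\le1/L$, we arrive at
$Q(A^\pm)-Q(H_{a\pm r})\ge\E W$, where
\[
W=(1-\mu)(q-I(F))+N(F)-N(F_0)-N(\tilde F)-\frac zL+\frac{M\tilde F}L .
\]
It remains to show that $W\ge z/L-C\tau(\theta/L)\chi_{S_\pm}$ a.e.

\emph{Case $z\le\tau\theta$.} We may assume $\tau\le\frac14$, and then
$\mu\le\frac12$. By \eqref{N1}, $|N(F)-N(F_0)|\preceq z/L$ and
$|N(\tilde F)|\preceq(\theta\tilde F)^{1/2}/L\preceq z/L$. Thus
\[
W\ge\tfrac12(q-I(F))-C_1z/L
\]
with $C_1$ universal. This is enough on $S_\pm$. For a.e. $y\notin S_\pm$, the
set $A^\pm_y\triangle(-\infty,a\pm r)$, which has measure $z$, stays away from
the point $a\pm r$. Then $q\ge I(F_0)+I(z)$, and so
\[
q-I(F)\ge N(z)+N(F_0)-N(F)\ge N(z)-Cz/L .
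\]
By \eqref{N2} this is at least $2(C_1+1)z/L$ if $\tau$ is small.

\emph{Case $z>\tau\theta$.} Now $\tilde F\ge c(\tau)(F+\theta)$, while
$z\le F+\theta$. Hence $W\ge z/L$ for $M=M(\tau)$ large, provided that
\begin{equation}\label{big}
N(F)-N(F_0)-N(\tilde F)\ge-C(F+\theta)/L .
\end{equation}
By \eqref{N1}, $|N|\preceq\theta/L$ on $[0,\frac54\theta]$. This proves
\eqref{big} for $A^-$, and it disposes of $N(F_0)$ for $A^+$. For $A^+$ put
\[
k=\log(F/\theta)\ge0,\qquad u=\log(F/\tilde F),\qquad
j=\ell(\tilde F)-\ell(F)\ge0 .
\]
Then $N(F)-N(\tilde F)=(F-\tilde F)(\ell(F)-L)-\tilde Fj$, and
\[
\tilde Fu\le F-\tilde F\le2\sqrt{FF_0}\le3Fe^{-k/2}.
\]
By \eqref{ell}, $L-\ell(F)\le\min\{2k/L,\sqrt{2k}\}$ and
$j(j+2\ell(F))\le2u$. Therefore
\[
(F-\tilde F)(L-\ell(F))\le6ke^{-k/2}F/L\preceq F/L .
\]
Moreover $Lj\le j\ell(F)+j\sqrt{2k}\le u+2\sqrt{uk}$, so that
\[
L\tilde Fj\le3F+2F\big(3ke^{-k/2}\big)^{1/2}\preceq F .
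\]
This proves \eqref{big}, and with it \eqref{out}.
\end{proof}

\subsection{From local to global}
Suppose first that $\alpha(A)\le\eps_0\theta$. Choose coordinates so that
$\omega=e_1$ minimizes $\cR'_\omega(A)$. Then
$r(m_++m_-)\le\cR'_{e_1}(A)\le r\alpha(A)$. Up to a term independent of
$\omega$, we have $\cR'_\omega(A)=\int_A\psi(x\cdot\omega)\,d\gamma$, where
$\psi(s)=\max\{-r,\min\{s-a,r\}\}$. Differentiating in $\omega$ at the minimum
gives $\int_{A\cap\{|s-a|<r\}}y\,d\gamma=0$, that is, $\E(yw)=0$. So
Proposition \ref{ploc} applies, and in every dimension
\begin{equation}\label{local}
\alpha(A)\le\eps_0\theta\quad\Longrightarrow\quad D(A)\succeq\cR(A).
\end{equation}

Suppose now that $\alpha(A)>\eps_0\theta$, and consider the sets
\[
A(t)=\{(x,x_{n+1}):\Phi(x_{n+1})<P_t\chi_A(x)\}\subset\R^{n+1},\qquad t\ge0 .
\]
They have measure $\theta$ and depend continuously on $t$ in measure. They start
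at $A\times\R$ and converge to a half space as $t\to\infty$. Take Lipschitz
functions $0\le F_j\le1$ with $F_j\to\chi_A$ in $L^1$ and
$\|\nabla F_j\|_1\to Per(A)$. Then $\mathcal B(F_j)\to Per(A)$. By \eqref{bob}
and lower semicontinuity, $Per(A(t))\le Per(A)$.

Next, $\alpha(A)\le2\alpha(A(0))$. Indeed, by Fubini's theorem some horizontal
section of an optimal half space for $A\times\R$ is within $\alpha(A(0))$ of $A$
in measure. This section is a half space, possibly empty or all of $\R^n$, and
correcting its measure costs at most $\alpha(A(0))$ again.

Hence there is $t$ with $\alpha(A(t))=\eps_0\theta/2$. By \eqref{local} in
$\R^{n+1}$ and \eqref{Ralpha},
\[
D(A)\ge D(A(t))\succeq\frac{\theta^2}{I(\theta)}=\frac\theta L\succeq\cR(A).
\]
This completes the proof of (i).

\subsection{The equivalences}
We use the truncation method of \cite{MM}. Write
$J(A)=I(\gamma(A))+c\,\cR(A)$.

$\mathbf{(i)\Rightarrow(ii)}$ This is the coarea formula.

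$\mathbf{(ii)\Rightarrow(iii)}$ Apply (ii) to the truncation of $|f|$ between
the levels $f^*(t+h)$ and $f^*(t)$. This gives
\[
\int_{f^*(t+h)}^{f^*(t)}J(A_s)\,ds\le
\int_{A_{f^*(t+h)}\setminus A_{f^*(t)}}|\nabla f|\,d\gamma .
\]
There is nothing to prove if $(f^*)'(t)=0$. Otherwise $A_{f^*(t)}$ has measure
$t$, and each $A_s$ on the left differs from it by a set of measure at most
$h$. Divide by $h$, let $h\to0$, and use the continuity of $J$.

$\mathbf{(iii)\Rightarrow(iv)}$ Since $f^*$ is locally absolutely continuous,
integration over $(0,t)$ yields
\[
\int_{f^*(t)}^\infty J(A_s)\,ds\le\int_{A_{f^*(t)}}|\nabla f|\,d\gamma
\le t|\nabla f|^{**}(t).
\]
For $s>f^*(t)$ we have $I(\lambda_f(s))\ge\lambda_f(s)I(t)/t$. It remains to
note that $\int_{f^*(t)}^\infty\lambda_f=t(f^{**}(t)-f^*(t))$.

$\mathbf{(iv)\Rightarrow(i)}$ Take $F_j\to\chi_A$ as above, and let
$t>\gamma(A)$. Then $F_j^*(t)\to0$, $F_j^{**}(t)\to\gamma(A)/t$, and
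$\{F_j>s\}\to A$ in measure for $0<s<1$. By (iv) and Fatou's lemma,
$\gamma(A)I(t)/t+c\,\cR(A)\le Per(A)$. Let $t\downarrow\gamma(A)$. \qed

\begin{proof}[Proof of Corollary \ref{cosc}]
Take $\theta=t$ in the definitions of $L$ and $N$. We have
$\|h\|_1=t(f^{**}(t)-f^*(t))$ and $\|\nabla h\|_1\le t|\nabla f|^{**}(t)$.
Normalize $\|h\|_1=1$. Put $B_s=\{h>s\}$ and $u_s=\gamma(B_s)\le t$, so that
$\int u_s\,ds=1$. It suffices to prove that $\rho^2\preceq\eps$, where
\[
\eps:=L(\|\nabla h\|_1-L)=L\int_0^\infty\big(N(u_s)+D(B_s)\big)\,ds .
\]
Since $\rho\le2$, we may assume that $\eps\le1$. Let $B\supset B_0$ have measure
$t$. By \eqref{N2},
\[
\|h-\chi_B/t\|_1\le\int_0^\infty\|\chi_{B_s}-u_s\chi_B/t\|_1\,ds
=2\int_0^\infty u_s(1-u_s/t)\,ds\preceq\eps .
\]
For some $s$ we have $u_s>0$ and $N(u_s)+D(B_s)\le\eps u_s/L$. Then
$t-u_s\preceq\eps t$ by \eqref{N2}, and $\alpha(B_s)^2\preceq\eps t^2$ by
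\eqref{fr}. Thus $\alpha(B)\preceq\sqrt\eps\,t$, and $\rho\preceq\sqrt\eps$.
\end{proof}

\subsection{Optimality}\label{secopt}
Let $\theta,\eps\in(0,\frac12]$. Fix an even smooth function $\zeta\neq0$ on
$\R$ with $\E\zeta=0$ and $|\zeta|,|\zeta'|\le1$. Let
$F=\theta(1+\eps\zeta)$ and $A=\{(s,y):\Phi(s)<F(y)\}$. By Jensen's inequality
and \eqref{taylor},
\[
D(A)\le\E\frac{(F')^2}{2I(F)}\le\frac{\eps^2\theta^2}{I(\theta)}.
\]
Also $\gamma(A\triangle H_a)=\eps\theta\,\E|\zeta|<\theta/2$. So an optimal half
space $H$ for $\alpha(A)$ satisfies $\gamma(H\triangle H_a)<\theta$, and it makes
an angle less than $\pi/2$ with $H_a$. Its mirror image $H'$ under $y\mapsto-y$
is optimal too. By \eqref{half},
$\gamma(H\triangle H_a)\le\gamma(H\triangle H')\le2\alpha(A)$. Hence
$\eps\theta\,\E|\zeta|\le3\alpha(A)$. Thus $\alpha(A)\simeq\eps\theta$, and both
\eqref{fr} and (i) can be reversed, up to constants, for these sets.

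Next let $A=\{|x_1|>b\}$ have small measure $\theta=\Phi(a)$. Then
$D(A)=2N(\theta/2)\preceq\theta/L$. For every $\omega$, half of $A$ lies at
distance at least $|a|$ from $H_{\omega,a}$. So $1/\ja a$ cannot be replaced in
$\cR$ by a quantity of larger order.

\begin{remark}\label{rembbj}
Statement (i) implies the first inequality in \eqref{bbj}. Let $a\le0$, and let
$e_1$ be optimal for $\cR(A)$. Since
$\phi_a+\int_As\,d\gamma=\int_{A\triangle H_a}|s-a|\,d\gamma$, it is enough to
show that the last integral is $\preceq L^2D(A)$. By (i), the region
$|s-a|\le2$ contributes $\preceq LD(A)$, and
$m:=\gamma((A\triangle H_a)\cap\{|s-a|>1\})\preceq LD(A)$. Choose
$b\in(a+1,a+2)$ so that the section $A\cap\{s=b\}$ has Gaussian area at most
$m$, and let $T=A\cap\{s>b\}$. By \eqref{taylor},
\[
\int_Ts\,d\gamma\le Per(T)\le Per(A)+2m-Per(A\setminus T)\le D(A)+(2+L)m .
\]
Hence $\int_T|s-a|\,d\gamma\preceq L^2D(A)$. The set $T=\{s<b\}\setminus A$,
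with $b\in(a-2,a-1)$, is treated in the same way, using $A\cup T$.
\end{remark}

\section{The P\'olya--Szeg\"o principle is logarithmically stable}\label{seclog}

We now prove Theorem \ref{tlog}, with the notation of Section \ref{secrea}.
Since $\int g^p\phi\le1$, \eqref{Y} gives $\Delta(f)\preceq1$. So we may assume
that $\delta_p(f)$ is small. Take any small $\delta>\delta_p(f)$, and put
$R=(\log\frac e\delta)^{1/2}$ and
$\Sigma'=\{a\in\Sigma:d_0(a)\le\sqrt\delta\}$. By \eqref{def} and H\"older's
inequality,
\begin{equation}\label{bad}
\int_{\R\setminus\Sigma'}g\phi\le\delta^{1/(2p)}.
\end{equation}
In particular we are done if $\Sigma'$ is empty. For $a\in\Sigma'$, use
\eqref{Ymin} to choose $\omega_a$ with $Y_{\omega_a}(a)\preceq\delta^{1/4}$.

Let $a<b$ be points of $\Sigma'$. As $E_a\subset E_b$, the wedge
$H_{\omega_a,a}\setminus H_{\omega_b,b}$ has measure $\preceq\delta^{1/4}$.
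Suppose that $\omega_a\ne\omega_b$, and put $\Lambda=\max\{\ja a,\ja b\}$ and
$T=2\Lambda/|\omega_a-\omega_b|$. The point
$x_0=-T(\omega_a-\omega_b)/|\omega_a-\omega_b|$ satisfies
$x_0\cdot\omega_a=-\Lambda$ and $x_0\cdot\omega_b=\Lambda$. So the wedge
contains every point whose projection onto the span of $\omega_a,\omega_b$ is at
distance less than $1$ from $x_0$. It follows that
$e^{-(T+1)^2/2}\preceq\delta^{1/4}$, whence $T\ge R/2$. Thus
\[
|\omega_a-\omega_b|\le4\max\{\ja a,\ja b\}/R .
\]
Choose $a_0\in\Sigma'$ with $|a_0|\le1+\inf_{\Sigma'}|a|$, and let
$\omega=\omega_{a_0}$. By \eqref{half},
\[
Y_\omega(a)\preceq\delta^{1/4}+\min\Big\{\frac{\ja a}R,\frac1{\ja a}\Big\},
\qquad a\in\Sigma'.
\]
We insert this and \eqref{bad} in \eqref{Y}. If $p=1$, we bound the minimum by
$R^{-1/2}$. If $p>1$, we use $\int\ja ag\phi\,da\le C_p$, which follows from
H\"older's inequality. Letting $\delta\downarrow\delta_p(f)$ gives the estimate.

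\emph{Sharpness for $p=1$.} Let $\Lambda$ be large, and let $\omega\in\R^2$ make
an angle $1/\Lambda$ with $e_1$. Put $E=\{x_1<0\}$,
$E'=E\cap H_{\omega,-\Lambda}$ and $f=\chi_E+\chi_{E'}/\phi(\Lambda)$. On
$H_{\omega,-\Lambda}\setminus E$ we have $|x_2|\ge\Lambda^2$. Hence
\[
Per(E')\le\phi(\Lambda)+\Phi(-\Lambda^2),\qquad
I(\gamma(E'))\ge\phi(\Lambda)-I(\Phi(-\Lambda^2)).
\]
So $f$ has total variation $\simeq1$, and its deficit in Ledoux's inequality is
at most $e^{-c\Lambda^4}$. Every direction makes an angle at least
$1/(2\Lambda)$ with $e_1$ or with $\omega$. By \eqref{half},
$\Delta(f)\succeq1/\Lambda$. Now approximate $f$ by uniformly bounded
nonnegative Lipschitz functions, in $L^1$ and in total variation, and normalize.

\emph{Sharpness for $p>1$.} Let $\chi$ decrease from $1$ to $0$ on $[0,1]$, be
constant on either side, and be such that $|\chi'|^{p-1}$ is smooth. Let
$\omega$ make a small angle $\vartheta$ with $e_1$, and put
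\[
f(x)=\chi(x_1-1)+\chi(x\cdot\omega+2),\qquad
U_0(a)=\chi(a-1)+\chi(a+2),\qquad g_0=-U_0'.
\]
The wedge $\{x_1>1,\ x\cdot\omega<-1\}$ has measure
$\eps\le e^{-c/\vartheta^2}$. Outside it, $\{f>t\}$ coincides with
$\{U_0(x_1)>t\}$ for $0<t<1$, and with $\{U_0(x\cdot\omega)>t\}$ for $1<t<2$.
Therefore $\int|U-U_0|\phi\le2\eps$, and \eqref{half} gives
$\Delta(f)\succeq\vartheta$. Moreover
$\|\nabla f\|_p^p\le\int g_0^p\phi+C_p\eps$. By convexity and integration by
parts,
\[
\int g^p\phi\ge\int g_0^p\phi+p\int(U-U_0)(g_0^{p-1}\phi)'
\ge\int g_0^p\phi-C_p\eps .
\]
Thus $\delta_p(f)\le C_pe^{-c/\vartheta^2}$, and it remains to normalize. \qed

\section{Profiles with square root stability}\label{secroot}

This section contains the proof of Theorem \ref{troot}. Define
\[
\sigma=\min\{1,d_1+\sqrt{d_0}\}\ \text{ on }\Sigma,\qquad
\sigma=1\ \text{ on }\R\setminus\Sigma .
\]
For $p>1$, the function $\xi^p-1-p(\xi-1)$ dominates a positive multiple of the
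convex function $\sqrt{1+(\xi-1)^2}-1$. So \eqref{def} and Jensen's inequality
give
\begin{equation}\label{sigma}
\int_\R g^p\phi\,\sigma^2\,da\le C_p\,\delta_p(f).
\end{equation}

\subsection{Moving between levels}

\begin{lemma}\label{lrot}
For every $\omega$, the function $Y=Y_\omega$ is Lipschitz and
$|Y'|\le2\sigma+Y^2$ a.e. Consequently, for each $a_0$ there is a direction
$\omega$ such that
\begin{equation}\label{rot}
Y_\omega(a)\preceq\ja{a_0}\Big(\sigma(a_0)+\Big|\int_{a_0}^a\sigma\Big|\Big)
\qquad\text{for all }a\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=x\cdot\omega$, $V=\max\{v,s\}$ and $m=\phi Y$. The set
$K_a=E_a\cap H_{\omega,a}=\{V<a\}$ has measure $\Phi(a)-m(a)$. Since both $v$
and $s$ have law $\gamma_1$, we have $|m'|\le\phi$. Also
\[
\phi Y'=m'+am,
\]
so $|Y'|\le2$ by \eqref{Y}. It is therefore enough to show that
$|Y'|\le d_1+d_0+Y^2$ a.e. on $\Sigma$.

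The function $k=U(V)=\min\{f,f^\circ_\omega\}$ is Lipschitz. For Borel sets
$B\subset\Sigma$ we have, as in \eqref{coarea},
\[
\int_{\{V\in B\}}\frac{|\nabla k|}{g(V)}\,d\gamma=\int_BPer(K_a)\,da,\qquad
\gamma(V\in B)=\int_B(\phi-m')\,da .
\]
The integrand on the left equals $\xi$ a.e. where $s<v$, and it equals $1$ a.e.
where $s\ge v$. Subtracting the two identities, we find
\[
|Per(K_a)-\phi(a)+m'(a)|\le\phi(a)\,d_1(a)\qquad\text{for a.e. }a\in\Sigma .
\]
Now apply the isoperimetric inequality to the intersection and to the union of
$E_a$ and $H_{\omega,a}$. With $\theta=\Phi(a)$ this gives
\[
I(\theta-m)\le Per(K_a)\le Per(E_a)+\phi(a)-I(\theta+m).
\]
By \eqref{taylor}, $|Per(K_a)-\phi(a)-am|\le D(E_a)+m^2/\phi(a)$. Hence
$|m'+am|\le\phi\,(d_1+d_0+Y^2)$, as required.

By \eqref{Y} and \eqref{Ymin} we can choose $\omega$ with
$Y(a_0)\preceq\sigma(a_0)$. Fix $a$, and take any
$S>Y(a_0)+2|\int_{a_0}^a\sigma|$. Suppose that $4S|a-a_0|\le1$. Moving from
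$a_0$ towards $a$, as long as $Y\le2S$ we have $Y<S+4S^2|a-a_0|\le2S$. So
$Y(a)\le2S$. If instead $4S|a-a_0|>1$, then \eqref{Y} gives
$Y(a)\preceq S|a-a_0|/\ja a\le S\ja{a_0}$. This proves \eqref{rot}.
\end{proof}

\subsection{Sufficiency}
$\mathbf{(i)\Rightarrow(ii)}$ Let $\Gamma=\int g\phi$. The compact interval
$J=\{G\ge\Gamma/4\}$ satisfies $\int_Jg\phi=\Gamma/2$, and hence
$\int_Jg^p\phi\ge(\Gamma/2)^p$. By \eqref{sigma} there is $a_0\in J$ with
$\sigma(a_0)^2\le C_p\Gamma^{-p}\delta_p(f)$. As $a_0\in J$, Fubini's theorem
gives
\[
\int_\R g(a)\phi(a)\Big|\int_{a_0}^a\sigma\Big|\,da\le3\int_\R G\sigma
\le3K_p(U)^{1/2}\Big(\int_\R g^p\phi\,\sigma^2\Big)^{1/2}.
\]
Combining this with \eqref{Y}, \eqref{sigma} and \eqref{rot}, we obtain the
dimension free bound
\[
\Delta(f)^2\le C_p\,\max_{a\in J}\ja a^2\,
\big(\Gamma^{2-p}+K_p(U)\big)\,\delta_p(f).
\]
The implication $\mathbf{(ii)\Rightarrow(iii)}$ is trivial.

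\subsection{Necessity}\label{secnec}
$\mathbf{(iii)\Rightarrow(i)}$ Let $\eta\in C_0^\infty(\R)$. Let $\zeta\ne0$ be
odd, smooth and bounded, with bounded derivative. For small $\eps>0$ define
$h(a,y)$ by
\[
\Phi(h(a,y))=\Phi(a)+\eps\,\phi(a)\eta(a)\zeta(y).
\]
Then $h=a+\eps\eta\zeta+O(\eps^2)$ in $C^1$, and $h=a$ off the support of
$\eta$. The equation $s=h(v,y)$ defines a Lipschitz function $v=v_\eps(s,y)$ on
$\R^2$. Its law is exactly $\gamma_1$, because $\E\zeta=0$. So
$f_\eps=U(v_\eps)$ has profile $U$. We have
\[
\xi=|\nabla v|=1-\eps\eta'(v)\zeta(y)+O(\eps^2).
\]
Expanding $Per(E_a)=\mathcal B(\Phi(h(a,\cdot)))$ gives
$d_0=\frac12\eps^2\eta^2\,\E((\zeta')^2-\zeta^2)+O(\eps^3)$. Given $v=a$, the law
of $y$ has density $1+O(\eps)$ with respect to $\gamma_1$. Thus, by \eqref{def},
\begin{equation}\label{exp1}
\lim_{\eps\to0}\frac{\delta_p(f_\eps)}{\eps^2}=\frac p2\int g^p\phi\,
\Big[\eta^2\,\E\big((\zeta')^2-\zeta^2\big)+(p-1)(\eta')^2\,\E\zeta^2\Big]\,da .
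\end{equation}
Since $\|f_\eps-(f_\eps)^\circ_{e_1}\|_1=O(\eps)$, formula \eqref{half} shows
that an optimal direction $\omega_\eps$ for $\Delta(f_\eps)$ is within $O(\eps)$
of $e_1$. Along subsequences, $\omega_\eps=e_1-k\eps e_2+o(\eps)$ for some
$k\in\R$. By \eqref{Y} and Fatou's lemma,
\begin{equation}\label{exp2}
\liminf_{\eps\to0}\frac{\Delta(f_\eps)}\eps\ge
\inf_{k\in\R}\int g(a)\phi(a)\,\E|\eta(a)\zeta(y)-ky|\,da .
\end{equation}
As $\zeta$ is not linear, the infimum is positive whenever $g\eta\neq0$. This
proves the last assertion of the theorem.

Now assume (iii). We combine \eqref{exp1} with \eqref{exp2}, and let
$\zeta\to y$ in $W^{1,2}(\gamma_1)$. Then $\E((\zeta')^2-\zeta^2)\to0$, and we
obtain
\[
\Big(\inf_k\int g\phi\,|\eta-k|\Big)^2\le C'\int g^p\phi\,(\eta')^2,
\]
with $C'$ independent of $\eta$. By mollification and cutoff this extends to
bounded Lipschitz functions $\eta$. If $\eta$ is nondecreasing, the best $k$ is
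its value at a median of $g\phi\,da$, and the infimum equals $\int G\eta'$. Take
$\eta'=\min\{j,G/(g^p\phi)\}\chi_{[-j,j]}$. Then
$\int g^p\phi(\eta')^2\le\int G\eta'$, so $\int G\eta'\le C'$. Letting
$j\to\infty$ gives $K_p(U)\le C'$. \qed

\section{The Faber--Krahn inequality}

We prove Corollary \ref{cfk}. In this section constants may depend on $b$.

Let $\mu_1<\mu_2$ be the first two Dirichlet eigenvalues of the
Ornstein--Uhlenbeck operator on $(-\infty,b)$, so that
$\mu_1=\lambda_1(H_{\omega,b})$. Let $U_1>0$ be the first eigenfunction,
normalized in $L^2(\gamma_1)$. Since $U_1'(b)<0$, there is $\tau>0$ such that
$-U_1'\ge c>0$ on $[b-\tau,b]$.

Let $f\ge0$ be Lipschitz, with compact support in $\Omega$ and $\|f\|_2=1$. Put
\[
\delta=\|\nabla f\|_2^2-\mu_1=\delta_2(f)+\delta',\qquad
\delta'=\int g^2\phi-\mu_1 .
\]
We must show that $\alpha(\Omega)^2\le C\delta$, and we may assume that $\delta$
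is small. Applying Ryff's theorem separately on $\Omega$ and on its complement,
we can arrange that $E_b=\Omega$.

The profile $U$ vanishes on $[b,\infty)$. Write $U=kU_1+V$, with $V$ orthogonal
to $U_1$. Then
\[
\delta'=\int\big((V')^2-\mu_1V^2\big)\phi\ge
\Big(1-\frac{\mu_1}{\mu_2}\Big)\int(V')^2\phi\ge(\mu_2-\mu_1)\int V^2\phi .
\]
In particular $k\ge\frac12$. As $\sigma\le1$, we have
$c\sigma/2\le g\sigma+|V'|$ on $[b-\tau,b]$. By \eqref{sigma},
\[
\int_{b-\tau}^b\sigma^2\,da\le C\delta .
\]
Choose $a_0\in[b-\tau,b]$ with $\sigma(a_0)^2\le C\delta$. Lemma \ref{lrot}
gives $\alpha(\Omega)\le2\phi(b)Y_\omega(b)\le C\sqrt\delta$.

For the optimality, take $v_\eps$ as in Section \ref{secnec}, with
$\eta(b)\neq0$, and let $\Omega_\eps=\{v_\eps<b\}$. The computation that led to
\eqref{exp1} shows that $U_1(v_\eps)$ has Rayleigh quotient $\mu_1+O(\eps^2)$.
The argument for \eqref{exp2}, at the single level $b$, gives
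$\alpha(\Omega_\eps)\ge c\eps$. \qed

\section{Theorem \ref{main} implies the stability of Gross' inequality}
\label{secgross}

It is known that Gross' inequality follows from Gaussian isoperimetry for sets
of vanishing measure (cf. \cite{Le}). We show that our remainder survives this
limit. The outcome is the theorem of \cite{DEFFL} for nonnegative functions: if
$u\in W^{1,2}(\gamma)$, $u\ge0$ and $\|u\|_2=1$, then
\begin{equation}\label{gross}
\delta:=\int|\nabla u|^2d\gamma-\int u^2\log u\,d\gamma\succeq
\inf_{b\in\R^n}\|u-u_b\|_2^2,\qquad u_b=e^{b\cdot x/2-|b|^2/4}.
\end{equation}

By approximation we may assume that $u$ is smooth and that $\log u$ and
$\nabla u$ are bounded. Let
$A_\theta=\{\Phi(x_{n+1})<\theta u(x)^2\}\subset\R^{n+1}$, a set of measure
$\theta=\Phi(a)$. As $\theta\to0$ we have
$L(\ell(\theta u^2)-L)\to-\log u^2$ uniformly. Therefore
\[
D(A_\theta)\le\int\Big(N(\theta u^2)
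+\frac{\theta^2|\nabla u^2|^2}{2I(\theta u^2)}\Big)d\gamma
=(2\delta+o(1))\frac\theta L .
\]
Substitute $x_{n+1}=a+t/L$. Then $\theta^{-1}d\gamma_{n+1}$ tends to
$e^t\,dt\,d\gamma_n$, and $A_\theta$ tends to $\{t<\log u^2\}$. Let
$\omega=(\omega',\omega'')\in\R^n\times\R$ be optimal for $\cR(A_\theta)$. We
have
\[
L\big(\omega\cdot(x,x_{n+1})-a\big)=\omega''t+L\omega'\cdot x+L|a|(1-\omega'').
\]

Suppose that $L|a|(1-\omega'')\to\infty$. Since
$|\omega'|^2\le2(1-\omega'')$, the whole expression tends pointwise to
$+\infty$. Theorem \ref{main}(i) and Fatou's lemma then give $\delta\succeq1$,
and \eqref{gross} holds because $\|u-u_b\|_2^2\le2$.

Otherwise, along a subsequence, $\omega''\to1$ and $L\omega'\to-b$ for some $b$,
and the expression tends to $t-\log u_b^2$. In this case Theorem \ref{main}(i)
and Fatou's lemma give
\[
\delta\succeq\int\Big|\int_{\log u_b^2}^{\log u^2}
\min\{|t-\log u_b^2|,1\}\,e^t\,dt\Big|\,d\gamma\simeq\int(u-u_b)^2\,d\gamma ,
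\]
which is \eqref{gross}.

\end{document}
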